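\documentclass[a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MST}{\operatorname{MST}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{The line is the worst case for covering MSTs of induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every complete $n$-vertex graph with distinct edge weights has a
set of $nk-\binom{k+1}{2}$ edges which, for every $m$, misses at most
$(m-1)\binom{n-k}{m}$ edges of the minimum spanning trees (MSTs) of its
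$m$-vertex induced subgraphs, counted with multiplicity. Points on a line show
that this is tight for all $n$, $k$ and $m$. The case $m=n-k+1$ is the theorem
of Sorkin, Steger and Zenklusen. The remaining cases give the optimal constant
in the theorem of Goemans and Vondr\'ak on covering the MST of a random induced
subgraph. We also prove the corresponding tight bound for minimum spanning
acycles in every dimension.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be the complete graph on $V=\{1,\dots,n\}$, with distinct edge
weights. For $W\subseteq V$, write $\MST(W)$ for the edge set of the minimum
spanning tree of the induced subgraph $G[W]$; it is empty if $|W|\le 1$. We
look for one small set of edges that contains as much as possible of these
trees. For $0\le k\le n-1$, put
\[
t_k=nk-\tbinom{k+1}{2}=\tbinom n2-\tbinom{n-k}{2}.
\]

Goemans and Vondr\'ak~\cite{GV} studied two versions of this problem. In the
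first, each vertex belongs to $W$ independently with probability~$p$. They
showed that $O(n\log_b n)$ edges, where $b=1/(1-p)$, suffice to contain
$\MST(W)$ with high probability, and that this order of magnitude is optimal.
In the second, $W$ ranges over all sets of size $n-k+1$. They conjectured that
the union $M_k(G)$ of the corresponding trees has at most $t_k$ edges, and
Sorkin, Steger and Zenklusen~\cite{SSZ} proved this. The second bound is exact,
but it does not say what $t_k$ edges can achieve once $k$ or more vertices are
deleted. We answer that question for every number of deleted vertices, using a
single set of edges.

\begin{theorem}\label{thm:main}
For every complete graph on $n$ vertices with distinct edge weights there are
edge sets $Q_0\subseteq Q_1\subseteq\dots\subseteq Q_{n-1}$ with
$|Q_k|=nk-\binom{k+1}{2}$ such that, for all $0\le k\le n-1$ and $2\le m\le n$,
\begin{equation}\label{eq:main}
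\sum_{W\subseteq V,\;|W|=m}\bigl|\MST(W)\setminus Q_k\bigr|
\;\le\;(m-1)\binom{n-k}{m}.
\end{equation}
\end{theorem}

For $m=n-k+1$ the right side vanishes, so $M_k(G)\subseteq Q_k$ and we recover
the theorem of~\cite{SSZ}. For general $m$, the average $m$-vertex tree has at
most $(m-1)(1-m/n)^k$ edges outside~$Q_k$.

The bound is tight for all $n$, $k$ and $m$ at once. Give the edge $\{v,w\}$
the weight $|v-w|$, its \emph{length}, perturbed slightly to break ties. We
call this weighted graph \emph{the line}. Here $\MST(W)$ joins consecutive
elements of~$W$. There are $n-\ell$ edges of length $\ell$, and each lies in
$\binom{n-\ell-1}{m-2}$ of the $m$-vertex trees. A best choice of $t_k$ edges
therefore consists of those of length at most $k$, and it leaves
\begin{equation}\label{eq:line}
\sum_{\ell=k+1}^{n-1}(n-\ell)\binom{n-\ell-1}{m-2}=(m-1)\binom{n-k}{m}
\end{equation}
edges uncovered, counted with multiplicity.

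Inequality~\eqref{eq:main} carries over to minimum spanning forests of graphs
that are not complete. Add the missing edges with very large weights, apply the
theorem, and remove the added edges from~$Q_k$.

Theorem~\ref{thm:main} also sharpens the first result of Goemans and Vondr\'ak.
Let $W$ contain each vertex independently with probability~$p$. Let
$c(n,p,\eps)$ be the least $t$ such that every weighting admits a set $Q$ of at
most $t$ edges with $\Pr[\MST(W)\not\subseteq Q]\le\eps$. List the edge lengths
of the line in nondecreasing order as $\ell_1,\dots,\ell_{\binom n2}$, and put
\[
\mu(t)=\sum_{i>t}p^2(1-p)^{\ell_i-1},\qquad
\tau(n,p,\eps)=\min\{t\ge 0:\mu(t)\le\eps\}.
\]

\begin{theorem}\label{thm:cover}
Let $n\ge2$ and $0<p,\eps<1$. Then
\[
0\;\le\;\tau(n,p,\eps)-c(n,p,\eps)\;\le\;
\Bigl\lceil\frac np\ln\frac{3}{1-\eps}\Bigr\rceil ,
\]
and if $\eps\le p/6$ the difference is at most $\lceil 6n\eps/p^2\rceil$.
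Moreover $c(n,p,\eps)\le n\lceil\log_b(np/\eps)\rceil$ whenever $np\ge\eps$,
and for fixed $p$ and $\gamma>0$,
\[
c(n,p,n^{-\gamma})=(\gamma+1)\,n\log_b n+O(n).
\]
\end{theorem}

Thus, for fixed $p$, the optimum is determined up to $o(n)$ edges whenever
$\eps\to0$, and up to one edge when $\eps\le p^2/(6n)$. For constant $\eps$ an
additive gap of $O(n/p)$ remains, which we do not close.

Our proof is algebraic, and $Q_k$ is the minimum-weight basis of the generic
$k$-dimensional rigidity matroid. Rigidity is known to explain the number
$t_k$ in related settings: Garamv\"olgyi, Jackson and
Jord\'an~\cite[Theorem~6.4]{GJJ} show that minimally $k$-connected graphs are
independent in this matroid. One further case of~\eqref{eq:main} follows from
known results. If $Q_k$ happens to consist of the $t_k$ lightest edges,
then~\eqref{eq:main} bounds the average number of components in the induced
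subgraphs of a $k$-rigid graph. That bound can be deduced from Hochster's
formula~\cite{Hochster} and the theorem of Aramova, Herzog and Hibi~\cite{AHH}
that symmetric shifting does not decrease graded Betti numbers (see~\cite{Murai}
for the link with rigidity). In general the edges of $Q_k$ are interleaved with
the others, and Proposition~\ref{prop:key} is the step that handles this. In a
different direction, Hajiaghayi and Mittal~\cite{HM} recently showed that
subexponentially many sparse subgraphs suffice for every tree $\MST(W)$ to lie
in one of them.

\subsection*{Outline of the paper}

Section~\ref{sec:random} extends Theorem~\ref{thm:main} to every number of
edges and derives Theorem~\ref{thm:cover}. Section~\ref{sec:bases} defines the
sets $Q_k$ and states Theorem~\ref{thm:general}, which contains
Theorem~\ref{thm:main} and applies in all dimensions. Its proof is in
Section~\ref{sec:proof}.

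\section{Random induced subgraphs}\label{sec:random}

Call a random set $W\subseteq V$ \emph{exchangeable} if its distribution is
invariant under permutations of~$V$. For such a set, let $\pi(\ell)$ be the
probability that two given vertices lie in $W$ and $\ell-1$ other given vertices
do not. This is nonincreasing in $\ell$, and on the line it is the probability
that a given edge of length $\ell$ lies in $\MST(W)$.

\begin{corollary}\label{cor:budget}
Let $W$ be exchangeable and $0\le t\le\binom n2$. For every weighting there is
a set $Q$ of $t$ edges with
\[
\E\,|\MST(W)\setminus Q|\le\sum_{i>t}\pi(\ell_i).
\]
On the line, no set of $t$ edges gives a smaller expectation.
\end{corollary}

\begin{proof}
Let $\Phi(t)$ be the least expectation over all sets of $t$ edges. It is the
sum of the $\binom n2-t$ smallest of the numbers $\Pr[e\in\MST(W)]$, so it is
convex in~$t$. On the line it equals the stated bound. Given $|W|=m$, the set
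$W$ is uniform, so \eqref{eq:main} and \eqref{eq:line} prove the bound for
$t=t_0,\dots,t_{n-1}$. The bound is an affine function of $t$ between $t_k$ and
$t_{k+1}$, and convexity gives the remaining values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Here $\pi(\ell)=p^2(1-p)^{\ell-1}$. Write $c$ and $\tau$ for $c(n,p,\eps)$ and
$\tau(n,p,\eps)$. Corollary~\ref{cor:budget} and Markov's inequality give
$c\le\tau$.

For the lower bound, take the line and a set $Q$ of at most $c$ edges that
fails to contain $\MST(W)$ with probability at most~$\eps$. Put
$X=|\MST(W)\setminus Q|$ and $\nu=\E X$, so that $\mu(c)\le\nu$. To each edge
$\{v,w\}$ with $v<w$, associate the interval $[v,w]$ and the event
$\{v,w\}\in\MST(W)$. For two distinct edges there are three cases.
\begin{itemize}
\item If the intervals are disjoint, the events are independent.
\item If the intervals share more than one point, the events are disjoint.
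\item If the intervals share exactly one point, the probability of both events
is $1/p$ times the product of their probabilities.
\end{itemize}
Let $\alpha_v$ and $\beta_v$ be the sums of $\Pr[e\in\MST(W)]$ over the edges
$e\notin Q$ with left end $v$ and with right end $v$, respectively. Then
$\sum_v\alpha_v=\nu$ and $\beta_v\le\min\{p,\nu\}$. Hence
\[
\E X^2\le\nu+\nu^2+\frac2p\sum_v\alpha_v\beta_v
\le\nu\bigl(1+\nu+2\min\{1,\nu/p\}\bigr).
\]
By the Cauchy--Schwarz inequality, $\nu^2\le\Pr[X>0]\,\E X^2\le\eps\,\E X^2$.
It follows that $\nu\le\eps(3+\nu)$ and $\nu\le\eps(1+3\nu/p)$. So
$\mu(c)\le C\eps$ with $C=3/(1-\eps)$. If $\eps\le p/6$ we may instead take
$C=1/(1-3\eps/p)$, and then $\ln C\le6\eps/p$.

Each length occurs at most $n$ times, so
$\mu(t)\le(n/p)\,\pi(\ell_{t+1})$ for $t<\binom n2$. Thus
$\mu(t+1)\le(1-p/n)\mu(t)$ for all $t$, and
$\tau\le c+\lceil(n/p)\ln C\rceil$. This proves both bounds on $\tau-c$.

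Finally, for $0\le k\le n-1$,
\[
(n-k-1)\,p^2(1-p)^k\le\mu(t_k)\le np\,(1-p)^k .
\]
Taking $k=\lceil\log_b(np/\eps)\rceil$ in the right inequality gives
$\tau\le nk$, a bound which is trivial if $k\ge n$. For fixed $p$ and
$\eps=n^{-\gamma}$, the left inequality gives $\tau\ge t_k$ for some
$k=(\gamma+1)\log_b n-O(1)$. Since $\tau-c=O(n)$, the last assertion follows.
\end{proof}

\section{Generic greedy bases}\label{sec:bases}

Our argument applies to $r$-element sets as easily as to edges. Fix
$2\le r\le n$ and an ordering $e_1,e_2,\dots,e_{\binom nr}$ of the $r$-subsets
of~$V$, which we think of as the order of increasing weight. The boundary of
$e=\{v_1<\dots<v_r\}$ is the formal sum
$\partial e=\sum_{q=1}^r(-1)^q\,(e\setminus\{v_q\})$.

\begin{definition}[Minimum spanning acycle]
For $W\subseteq V$, let $B(W)$ consist of those $e_i\subseteq W$ for which
$\partial e_i$ is not a rational linear combination of the boundaries
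$\partial e_j$ with $j<i$ and $e_j\subseteq W$.
\end{definition}

These are the minimum-weight versions of Kalai's $\Q$-acyclic
complexes~\cite{Kalai83}; see~\cite{STY}. For $r=2$ the definition is Kruskal's
algorithm, and $B(W)=\MST(W)$.

Let $K=\Q(a_{jv}:1\le j\le n,\ v\in V)$, where the $a_{jv}$ are indeterminates.
In $K[x_1,\dots,x_n]$ consider the linear forms
\[
u_j=\sum_{v\in V}a_{jv}x_v\qquad(1\le j\le n).
\]
From now on, spans and dimensions are taken over~$K$. For $F\subseteq V$ put
$x_F=\prod_{v\in F}x_v$. Let $A_0$ be the span of the monomials of degree $r$
in $x_1,\dots,x_n$ that are not squarefree, and let
\[
A_i=A_0+\spn\{x_{e_1},\dots,x_{e_i}\}.
\]

\begin{definition}[Generic greedy basis]\label{def:Q}
For $0\le k\le n-r+1$, put $N=n-k-r+1$ and let $P_k$ be the span of the
monomials of degree $r$ in $u_1,\dots,u_N$. Define
\[
Q_k=\{e_i:\ x_{e_i}\notin A_{i-1}+P_k\}.
\]
\end{definition}

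Since $P_{k+1}\subseteq P_k$, the sets $Q_k$ increase with~$k$.
Theorem~\ref{thm:main} is therefore the case $r=2$ of the following.

\begin{theorem}\label{thm:general}
For $0\le k\le n-r+1$ we have $|Q_k|=\binom nr-\binom{n-k}{r}$, and for
$r\le m\le n$,
\[
\sum_{W\subseteq V,\;|W|=m}\bigl|B(W)\setminus Q_k\bigr|
\le\binom{m-1}{r-1}\binom{n-k}{m}.
\]
\end{theorem}

This too is tight for all values of the parameters. In the lexicographic order,
$B(W)$ consists of the $r$-subsets of $W$ that contain $\min W$. The number of
$m$-sets $W$ with $e\in B(W)$ is then $\binom{n-\min e-r+1}{m-r}$, which is
nonincreasing in $\min e$. So a best family of the given size consists of the
$r$-sets meeting $\{1,\dots,k\}$. It contains $B(W)$ if $\min W\le k$, and
otherwise it misses all $\binom{m-1}{r-1}$ members of $B(W)$.

\begin{remark}
Definition~\ref{def:Q} uses the standard polynomial description of stresses,
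which also underlies symmetric shifting~\cite{Kalai02,Lee}. For $r=2$, a
quadratic form lies in $P_k$ exactly when its symmetric matrix annihilates the
kernel of $(a_{jv})_{j\le N,\,v\in V}$, a generic subspace of dimension $k+1$.
After rescaling the variables, this subspace is spanned by the all-ones vector
and the coordinate vectors of $n$ generic points in $k$-space. The condition
then says that the matrix is a stress matrix for these points. So $Q_k$ is the
minimum-weight basis of the generic $k$-dimensional rigidity matroid. We do not
use this identification in the proof.

For fixed $r$, the set $Q_k$ is determined by the ranks of polynomially many
matrices of polynomial size. Substituting large random integers for the
$a_{jv}$ therefore finds it in polynomial time with high probability. We do not
know a deterministic polynomial-time algorithm.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

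We now prove Theorem~\ref{thm:general}. Fix $k$, and write $N=n-k-r+1$ and
$P=P_k$. We work in the algebra $\Omega$ of differential forms with coefficients
in $K[x_1,\dots,x_n]$. The exterior derivative $d$ is taken in the variables
$x_v$ and is $K$-linear. For $T=\{v_1<\dots<v_s\}\subseteq V$, put
$\omega_T=dx_{v_1}\wedge\dots\wedge dx_{v_s}$. If $h$ is a polynomial in
linearly independent linear forms $y_1,y_2,\dots$, then $d(dh)=0$ reads
\begin{equation}\label{eq:dd}
\sum_j d\Bigl(\frac{\partial h}{\partial y_j}\Bigr)\wedge dy_j=0 .
\end{equation}
For $s\ge0$, define the spaces of $(s+1)$-forms
\begin{align*}
L_i^s&=\spn\{df\wedge\omega_T:\ f\in A_i,\ T\subseteq V,\ |T|=s\},\\
Z^s&=\spn\{dg\wedge du_{j_1}\wedge\dots\wedge du_{j_s}:\
g\in P,\ 1\le j_1<\dots<j_s\le N\}.
\end{align*}
The theorem reduces to four facts about these objects.

\begin{property}\label{pty}
Let $r\le m\le n$ and $s=m-r$.
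\begin{enumerate}
\item[(i)] $A_0\cap P=0$.
\item[(ii)] $\dim L_i^s-\dim L_{i-1}^s$ is the number of $m$-sets $W$ with
$e_i\in B(W)$.
\item[(iii)] $\dim Z^s\le\binom{m-1}{r-1}\binom{n-k}{m}$.
\item[(iv)] If $e_i\notin Q_k$, then $L_i^s\subseteq L_{i-1}^s+Z^s$.
\end{enumerate}
\end{property}

Suppose that Property~\ref{pty} holds. The images of the $x_e$ with $e\in Q_k$
form a basis of the space of homogeneous polynomials of degree $r$ modulo
$A_0+P$. By~(i),
\[
|Q_k|=\binom nr-\dim P=\binom nr-\binom{N+r-1}{r}=\binom nr-\binom{n-k}{r}.
\]
Next, put $z_i=\dim(L_i^s\cap Z^s)$. This sequence is nondecreasing and bounded
by $\dim Z^s$. If $e_i\notin Q_k$, then (iv) gives
$L_i^s+Z^s=L_{i-1}^s+Z^s$, and so
$\dim L_i^s-\dim L_{i-1}^s=z_i-z_{i-1}$. Using (ii) and then~(iii),
\[
\sum_{|W|=m}|B(W)\setminus Q_k|
=\sum_{i:\,e_i\notin Q_k}(z_i-z_{i-1})
\le\dim Z^s\le\binom{m-1}{r-1}\binom{n-k}{m},
\]
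as required.

It remains to establish Property~\ref{pty}. Parts (i)--(iii) are versions of
standard facts about Stanley--Reisner rings and the Koszul complex; in
particular, (ii) is a form of Hochster's formula. We give direct proofs.

\begin{proposition}
$A_0\cap P=0$.
\end{proposition}

\begin{proof}
Suppose that $0\ne f\in A_0\cap P$. Among the monomials of $f$, choose one,
$x^\alpha$, whose support $F$ has maximum size. It is not squarefree, so
$|F|\le r-1$ and $\alpha_v\ge2$ for some $v\in F$. We have
$|V\setminus F|\ge N$, and all $N\times N$ minors of $(a_{jw})$ are nonzero.
Hence there is a vector $\theta\in K^V$ with
\[
\theta_v=1,\qquad\theta_w=0\quad(w\in F\setminus\{v\}),\qquad
\sum_w a_{jw}\theta_w=0\quad(1\le j\le N).
\]
The operator $\sum_w\theta_w\,\partial/\partial x_w$ annihilates
$u_1,\dots,u_N$, and therefore also~$f$. Consider the coefficient of
$x^\alpha/x_v$ in the image of~$f$. For $w\notin F$, the monomial
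$x^\alpha x_w/x_v$ has support $F\cup\{w\}$ and so does not occur in~$f$. The
coefficient is thus $\alpha_v$ times the coefficient of $x^\alpha$ in $f$. This
is nonzero, a contradiction.
\end{proof}

\begin{proposition}
For $m=r+s$, the difference $\dim L_i^s-\dim L_{i-1}^s$ is the number of
$m$-sets $W$ with $e_i\in B(W)$.
\end{proposition}

\begin{proof}
Let $e$ be an $r$-set and $T$ an $s$-set, and suppose first that
$v\in e\cap T$. Apply \eqref{eq:dd} to $h=x_vx_e$ and multiply by
$\omega_{T\setminus\{v\}}$ to obtain
\[
2\,d(x_e)\wedge dx_v\wedge\omega_{T\setminus\{v\}}
=-\sum_{w\in e\setminus\{v\}}
d(x_vx_e/x_w)\wedge dx_w\wedge\omega_{T\setminus\{v\}} .
\]
Each monomial $x_vx_e/x_w$ on the right is divisible by $x_v^2$. Hence
$d(x_e)\wedge\omega_T\in L_0^s$.

Grade $\Omega$ by $\mathbb N^V$, giving both $x_v$ and $dx_v$ the $v$th unit
vector as degree. The space $L_0^s$ is spanned by homogeneous forms whose
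degrees have an entry at least~$2$. If $e\cap T=\emptyset$, the degree of
$d(x_e)\wedge\omega_T$ is the indicator vector of $e\cup T$. Therefore
\begin{equation}\label{eq:split}
L_i^s=L_0^s\oplus\bigoplus_{|W|=m}
\spn\{d(x_{e_j})\wedge\omega_{W\setminus e_j}:\ j\le i,\ e_j\subseteq W\}.
\end{equation}

Fix $W$. For $F\subseteq W$, define $\sigma(F)=\pm1$ by
$\omega_F\wedge\omega_{W\setminus F}=\sigma(F)\,\omega_W$, and put
$\varphi(F)=\sigma(F)\,x_F\,\omega_{W\setminus F}$. The forms $\varphi(F)$ are
linearly independent. Let $e=\{v_1<\dots<v_r\}\subseteq W$ and
$F_q=e\setminus\{v_q\}$. Then
\[
dx_{v_q}\wedge\omega_{W\setminus e}
=(-1)^{r-q}\sigma(e)\sigma(F_q)\,\omega_{W\setminus F_q},
\]
as one checks by multiplying on the left by $\omega_{F_q}$. It follows that
\[
d(x_e)\wedge\omega_{W\setminus e}
=(-1)^r\sigma(e)\sum_{q=1}^r(-1)^q\varphi(F_q).
\]
Up to sign, this is the image of $\partial e$ under the injective linear map
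$F\mapsto\varphi(F)$. Rational vectors have the same rank over $K$ as
over~$\Q$. So, on passing from $i-1$ to $i$, the summand for $W$
in~\eqref{eq:split} gains one dimension if $e_i\in B(W)$ and none otherwise.
\end{proof}

\begin{proposition}
For $m=r+s$ we have $\dim Z^s\le\binom{m-1}{r-1}\binom{n-k}{m}$.
\end{proposition}

\begin{proof}
For $J=\{j_1<\dots<j_s\}$, write $\eta_J=du_{j_1}\wedge\dots\wedge du_{j_s}$.
The space $Z^s$ is spanned by the forms $d(u^\alpha)\wedge\eta_J$, where
$u^\alpha$ is a monomial of degree $r$ in $u_1,\dots,u_N$ and $J$ is an
$s$-subset of $\{1,\dots,N\}$. Call such a form \emph{standard} if every
element of $J$ exceeds the least index occurring in~$u^\alpha$.

For a nonstandard form, let $j=\min J$. No index smaller than $j$ occurs in
$u^\alpha$, so applying \eqref{eq:dd} to $h=u_ju^\alpha$ gives
\[
(\alpha_j+1)\,d(u^\alpha)\wedge\eta_J
=-\sum_{l>j,\ \alpha_l>0}\alpha_l\,
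d(u_ju^\alpha/u_l)\wedge du_l\wedge\eta_{J\setminus\{j\}} .
\]
Every nonzero term on the right is a multiple of a standard form. Thus the
standard forms span~$Z^s$.

For $0\le q\le N-1$, the number of standard forms whose monomial has least
index $N-q$ is
\[
\binom{q+r-1}{r-1}\binom qs=\binom{m-1}{r-1}\binom{q+r-1}{m-1}.
\]
Summing over $q$ gives $\binom{m-1}{r-1}\binom{N+r-1}{m}$, and $N+r-1=n-k$.
\end{proof}

We come to part~(iv). For $s=0$ it follows from the definition of~$Q_k$. The
difficulty for larger $s$ is that $Z^s$ is built only from
$du_1,\dots,du_N$, whereas $L_i^s$ uses all of $dx_1,\dots,dx_n$. We obtain the
missing directions by differentiating with respect to the indeterminates
$a_{jv}$. Differentiating a relation in its generic coefficients is a familiar
device in commutative algebra; see for example~\cite{Green,PP}.

\begin{proposition}\label{prop:key}
If $e_i\notin Q_k$, then $L_i^s\subseteq L_{i-1}^s+Z^s$ for every $s\ge0$.
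\end{proposition}

\begin{proof}
Let $D_{jv}$ act on $\Omega$ by applying $\partial/\partial a_{jv}$ to the
coefficients in the basis $\{x^\alpha\omega_T\}$. This operator commutes with
$d$ and satisfies
$D_{jv}(\xi\wedge\xi')=D_{jv}\xi\wedge\xi'+\xi\wedge D_{jv}\xi'$. We have
$D_{jv}u_j=x_v$, and $D_{jv}u_l=0$ for $l\ne j$. Moreover $D_{jv}$ annihilates
forms with rational coefficients. Since $L_{i-1}^s$ is spanned by such forms,
$D_{jv}$ maps it into itself. For $v\in V$, put
\[
\Delta_v\zeta=\sum_{j=1}^N du_j\wedge D_{jv}\zeta .
\]
Then
\begin{equation}\label{eq:DL}
\Delta_v L_{i-1}^s\subseteq L_{i-1}^{s+1}.
\end{equation}
We claim also that
\begin{equation}\label{eq:DZ}
\Delta_v\zeta+(s+1)\,dx_v\wedge\zeta\in Z^{s+1}
\qquad\text{for all }\zeta\in Z^s .
\end{equation}

To see this, consider a generator
$\xi=dg\wedge du_{j_1}\wedge\dots\wedge du_{j_s}$ of $Z^s$, where $g$ is a
monomial in $u_1,\dots,u_N$. Expand $\Delta_v\xi$ by the product rule. With
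$g_j=\partial g/\partial u_j$, we have
$D_{jv}(dg)=d(x_vg_j)=g_j\,dx_v+x_v\,dg_j$. By~\eqref{eq:dd},
\[
\sum_{j=1}^N du_j\wedge D_{jv}(dg)
=dg\wedge dx_v+x_v\sum_{j=1}^N du_j\wedge dg_j=-dx_v\wedge dg .
\]
So the factor $dg$ contributes $-dx_v\wedge\xi$. The factor $du_{j_q}$ is
affected only by the term $j=j_q$, which replaces it by $dx_v$ and puts
$du_{j_q}$ in front. The result is $dx_v\wedge\xi$ with two $1$-forms
exchanged, which is again $-dx_v\wedge\xi$. Altogether,
$\Delta_v\xi=-(s+1)\,dx_v\wedge\xi$. For a scalar $\kappa\in K$ we therefore
have
\[
\Delta_v(\kappa\xi)+(s+1)\,dx_v\wedge\kappa\xi
=\sum_{j=1}^N(D_{jv}\kappa)\,du_j\wedge\xi\ \in Z^{s+1},
\]
and \eqref{eq:DZ} follows by additivity.

We now show by induction on $s$ that every form
\[
\psi=d(x_{e_i})\wedge dx_{v_1}\wedge\dots\wedge dx_{v_s}
\]
lies in $L_{i-1}^s+Z^s$, which proves the proposition. For $s=0$, apply $d$ to
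the hypothesis $x_{e_i}\in A_{i-1}+P$. For the inductive step, write
$\psi=\lambda+\zeta$ with $\lambda\in L_{i-1}^s$ and $\zeta\in Z^s$, and let
$v\in V$. The coefficients of $\psi$ are rational, so $\Delta_v\psi=0$.
By~\eqref{eq:DL},
\[
\Delta_v\zeta=-\Delta_v\lambda\in L_{i-1}^{s+1}.
\]
Since $s+1$ is invertible in $K$, \eqref{eq:DZ} now gives
$dx_v\wedge\zeta\in L_{i-1}^{s+1}+Z^{s+1}$. Also
$dx_v\wedge\lambda\in L_{i-1}^{s+1}$. Hence
$\psi\wedge dx_v=\pm\,dx_v\wedge\psi$ lies in $L_{i-1}^{s+1}+Z^{s+1}$, and the
induction is complete.
\end{proof}

This establishes Property~\ref{pty}, and with it Theorems~\ref{thm:general}
and~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AHH}
A.~Aramova, J.~Herzog and T.~Hibi.
Shifting operations and graded Betti numbers.
\emph{J. Algebraic Combin.} 12 (2000), 207--222.

\bibitem{GJJ}
D.~Garamv\"olgyi, B.~Jackson and T.~Jord\'an.
Sparsity, stress-independence and globally linked pairs in graph rigidity
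theory. arXiv:2509.03150, 2025.

\bibitem{GV}
M.~X. Goemans and J.~Vondr\'ak.
Covering minimum spanning trees of random subgraphs.
\emph{Random Structures Algorithms} 29 (2006), 257--276.

\bibitem{Green}
M.~L. Green.
Generic initial ideals.
In \emph{Six Lectures on Commutative Algebra}, Birkh\"auser, 1998.

\bibitem{HM}
M.~Hajiaghayi and D.~Mittal.
Weighted Steiner tree in subexponential time. arXiv:2612.02338, 2026.

\bibitem{Hochster}
M.~Hochster.
Cohen--Macaulay rings, combinatorics, and simplicial complexes.
In \emph{Ring Theory II}, Dekker, 1977.

\bibitem{Kalai83}
G.~Kalai.
Enumeration of $\Q$-acyclic simplicial complexes.
\emph{Israel J. Math.} 45 (1983), 337--351.

\bibitem{Kalai02}
G.~Kalai.
Algebraic shifting.
\emph{Adv. Stud. Pure Math.} 33 (2002), 121--163.

\bibitem{Lee}
C.~W. Lee.
P.L.-spheres, convex polytopes, and stress.
\emph{Discrete Comput. Geom.} 15 (1996), 389--421.

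\bibitem{Murai}
S.~Murai.
Algebraic shifting of finite graphs. arXiv:math/0505010, 2005.

\bibitem{PP}
S.~A. Papadakis and V.~Petrotou.
The characteristic 2 anisotropicity of simplicial spheres.
arXiv:2012.09815, 2020.

\bibitem{STY}
P.~Skraba, G.~Thoppe and D.~Yogeshwaran.
Randomly weighted $d$-complexes: minimal spanning acycles and persistence
diagrams. \emph{Electron. J. Combin.} 27 (2020).

\bibitem{SSZ}
G.~B. Sorkin, A.~Steger and R.~Zenklusen.
A tight bound on the collection of edges in MSTs of induced subgraphs.
\emph{J. Combin. Theory Ser. B} 99 (2009), 428--435.

\end{thebibliography}

\end{document}
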